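\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{$SL_3$-Characters and Loops in Abelian Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $SL_2$-characters of a free group do not determine the conjugacy class of
any nontrivial element. Whether the $SL_3$-characters determine all conjugacy
classes is an open problem. We prove that they determine the class of a word
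whenever its lift to an abelian cover of a bouquet of circles satisfies one of
two conditions. The first constrains only two edges of the lift. The second asks
that the lift be embedded, and restricts the torsion of the covering group.

It follows that traces of $3\times 3$ matrices determine every positive word
with coprime letter counts, and the relator of every two-generator one-relator
group which maps onto $\Z$ with finitely generated kernel. The dimension $3$ is
the least possible for each of these words. The problem for arbitrary words is
not settled here.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study how much of an element of a free group can be recovered
from the values of the $SL_3$-characters on it.

Let $F$ be a free group of finite rank. Two elements $u,v\in F$ are
{\it $SL_n$-equivalent} if
$$\tr\rho(u)=\tr\rho(v)\quad\text{for every }\rho:F\to SL_n(\C).$$
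We call $u$ {\it $SL_n$-rigid} if every element $SL_n$-equivalent to $u$ is
conjugate to $u.$ Sikora \cite{Si} identified the $SL_n$-character ring of a
group with an algebra of graphs modulo skein relations. In his language, $u$ is
$SL_n$-rigid if the skein relations do not identify the loop $u$ with any loop
in a different free homotopy class.

No nontrivial element is $SL_2$-rigid, since $u$ is $SL_2$-equivalent to
$u^{-1}.$ Moreover, Horowitz \cite{Ho} found $SL_2$-equivalence classes
containing arbitrarily many conjugacy classes. It is a well known question
whether non-conjugate $SL_3$-equivalent elements exist; see \cite{LLM} and
\cite[Problem 10.9]{Ka}.

We prove that two large classes of elements are $SL_3$-rigid. Both are described
in terms of the closed path which a word traces in an abelian cover of a bouquet
of circles. Theorem \ref{A} applies when, in some infinite cyclic cover, the
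highest edge with one label and the lowest edge with one label are each crossed
once. The rest of the path is arbitrary. Theorem \ref{B} applies when the path
is embedded in a cover whose group has torsion of a permitted order. In both
theorems $u$ is distinguished from all other conjugacy classes of $F,$ and not
only from those of the same kind.

These results fall short of showing that every element is $SL_3$-rigid. For
example, they say nothing in dimension $3$ about the second derived subgroup of
$F.$ We describe what is left at the end of Section 6.

The problem and the proofs touch three subjects.

{\bf Trace equivalence.} The closest earlier work is that of Lawton, Louder and
McReynolds \cite{LLM}, who connected the question with effective conjugacy
separability. They expected equivalent non-conjugate pairs to exist for every
$n,$ proposed looking for them among positive words, and reported that a
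computer search found none for $n=3$ up to length $20.$ Corollary \ref{pos}
excludes positive pairs of infinitely many lengths.

{\bf One-relator groups.} The use of the extreme letters of a relator in a
cyclic cover goes back to Magnus; see \cite{MKS}. In rank two, the hypothesis of
Theorem \ref{A} follows from Brown's criterion \cite{Br} for a homomorphism onto
$\Z$ to have finitely generated kernel.

{\bf Phase retrieval.} The proof of Theorem \ref{B} extracts from the traces the
triple correlation of a function on an abelian group. Recovering a function from
its triple correlation is a classical topic. The arithmetic conditions which we
impose come from the known results for cyclic groups, \cite{GM, JK}.

Section 2 contains two preliminary facts about representations of $F.$ In
Section 3 we define the loops and state Theorems \ref{A} and \ref{B}. They are
proved in Sections 4 and 5. Section 6 gives applications to positive words, to
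one-relator groups and to $SL_6$-characters.

\section{Background on representations of free groups}

Fix a basis $x_1,\dots,x_r$ of $F.$ Every conjugacy class contains a cyclically
reduced word, which is unique up to cyclic permutation.

\begin{lemma}\label{GL}
Let $n\geq 3$ and let $u,v$ be $SL_n$-equivalent. Then $u$ and $v$ have the same
image in $F/[F,F]$ and the same trace in every representation
$F\to GL_n(\C).$ If $n=3$ then they have the same characteristic polynomial in
every such representation.
\end{lemma}

\begin{proof}
For $\chi:F\to\C^*$ the representation $\diag(\chi,\chi,\chi^{-2},1,\dots,1)$
gives
$$2\chi(u)+\chi(u)^{-2}=2\chi(v)+\chi(v)^{-2}.$$
Both sides are Laurent polynomials in $\chi(x_1),\dots,\chi(x_r).$ Comparing the
monomials with the largest coefficient proves the first claim. The second
follows, since every representation into $GL_n(\C)$ is a representation into
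$SL_n(\C)$ multiplied by some $\chi.$ By passing to dual representations we see
that $u^{-1}$ and $v^{-1}$ have equal traces too. Finally, the characteristic
polynomial of $M\in GL_3(\C)$ is determined by $\tr M,$ $\tr M^{-1}$ and
$\det M.$
\end{proof}

These equalities persist when the matrix entries are Laurent polynomials in
auxiliary variables, because they hold for all nonzero values of the variables.

We will use one particular two-dimensional representation. Its traces cannot
detect conjugacy in $F,$ but conjugacy over its ring of definition does. Let
$B(R)$ be the group of upper triangular matrices in $GL_2(R).$ We need two
classical results.

\begin{fact}\label{amalgam}\ 
\begin{enumerate}
\item {\rm (Nagao \cite{Na}; \cite[II.1.6]{Se})}
$GL_2(\C[\tau])=GL_2(\C)*_{B(\C)}B(\C[\tau]).$
\item {\rm (\cite[Theorems 4.4 and 4.6]{MKS})} In an amalgam $G_1*_HG_2,$ two
reduced expressions of the same element outside $H$ have equal length, and their
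corresponding factors lie in the same double cosets of $H.$ Two conjugate
cyclically reduced expressions of length at least $2$ differ by a cyclic
permutation of the factors followed by conjugation by an element of $H.$
\end{enumerate}
\end{fact}

For $j=1,\dots,3r$ put
$$E(f)=\begin{pmatrix}1&f\\0&1\end{pmatrix},\qquad
k_j=\begin{pmatrix}1&0\\j&1\end{pmatrix},\qquad U_j=k_jE(\tau^j)k_j^{-1},$$
and define
\begin{equation}\label{sigma}
\sigma:F\to SL_2(\C[\tau]),\qquad \sigma(x_i)=U_{3i-2}U_{3i-1}U_{3i}.
\end{equation}
Give the letters $x_i^{\pm1}$ the weight $9i-3.$ The weight $\|w\|$ of a reduced
word $w$ is the sum of the weights of its letters.

\begin{proposition}\label{sig}\ 
\begin{enumerate}
\item If $w$ is reduced then the matrix polynomial $\sigma(w)$ has degree
$\|w\|.$ If $w$ is cyclically reduced then $\tr\sigma(w)$ has degree $\|w\|$ as
well.
\item If $\sigma(u)$ and $\sigma(v)$ are conjugate in $GL_2(\C[\tau])$ then $u$
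and $v$ are conjugate in $F.$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume $w\ne1.$ Substituting (\ref{sigma}) gives
$\sigma(w)=U_{j_1}^{\pm1}\cdots U_{j_m}^{\pm1}$ with $\sum j_s=\|w\|.$ Since $w$
is reduced, consecutive indices are different. If $w$ is cyclically reduced then
also $j_m\neq j_1.$ Now
$$U_j^{\pm1}=1\pm\tau^jk_jE_{12}k_j^{-1},\qquad
E_{12}k_j^{-1}k_{j'}E_{12}=(j'-j)E_{12}.$$
Hence the coefficient of $\tau^{\|w\|}$ in $\sigma(w)$ is nonzero. Its trace is
$\pm\prod_s(j_{s+1}-j_s),$ with $s$ read modulo $m.$

(2) By (1), $\sigma$ is injective, so we may assume that $u$ and $v$ are
nontrivial and cyclically reduced. For such a word $w$ the matrix $\sigma(w)$ is
conjugate to
$$\prod_{s=1}^m E(\pm\tau^{j_s})\,\bigl(k_{j_s}^{-1}k_{j_{s+1}}\bigr).$$
This is a cyclically reduced expression of length $2m$ in the amalgam of Fact
\ref{amalgam}(1). The degree of an element of $B(\C[\tau])$ depends only on its
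double coset with respect to $B(\C).$ By Fact \ref{amalgam}(2), the cyclic
sequence $(j_1,\dots,j_m)$ is therefore determined by the conjugacy class of
$\sigma(w).$ This sequence determines the cyclic word $w.$ Indeed, the letters
of $w$ correspond to the entries $3i-1,$ and such a letter is $x_i$ or
$x_i^{-1}$ according to whether the next entry is $3i$ or $3i-2.$
\end{proof}

\section{Loops in abelian covers}

Let $A$ be an abelian group and let $\pi:F\to A$ be a homomorphism. Consider the
graph with vertex set $A$ which has, for every $a\in A$ and every generator $x,$
an edge $(a,x)$ from $a$ to $a+\pi(x).$ We call it an {\it $x$-edge} and call
$a$ its {\it origin}. This graph is a cover of the bouquet of $r$ circles.

\begin{definition}
Let $w=z_1\cdots z_L$ be a nontrivial cyclically reduced word with $\pi(w)=0.$
The {\rm $\pi$-loop} of $w$ is the closed path which starts at $0$ and reads
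$w.$ It crosses an $x$-edge forwards for each letter $x$ and backwards for each
letter $x^{-1}.$ The loop is {\rm embedded} if its vertices
$\pi(z_1\cdots z_i),$ $0\leq i<L,$ are distinct.
\end{definition}

For $A=\Z$ we call the origin of an edge its {\it height}. There is one $x$-edge
of each height. So, if $x^{\pm1}$ occurs in $w,$ the loop has a highest and a
lowest $x$-edge. When we say that an edge is crossed exactly once, we count
crossings in both directions.

\begin{example}
Let $F=\langle x,y\rangle,$ $\pi(x)=1,$ $\pi(y)=0,$ and put $y_i=x^iyx^{-i}.$
The $y$-edge of height $i$ corresponds to $y_i.$ Take any cyclically reduced
word in $y_0,\dots,y_k$ in which the first and the last of these generators each
occur once, and rewrite it as a cyclically reduced word in $x,y.$ Its loop
crosses its highest and its lowest $y$-edge exactly once, however
$y_1,\dots,y_{k-1}$ are used.
\end{example}

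Call a positive integer {\it admissible} if it is $1,$ $2,$ a power of an odd
prime, or a product of two distinct odd primes. Our main results are the
following.

\begin{theorem}\label{A}
Let $u$ be a nontrivial cyclically reduced word and let $\pi:F\to\Z$ be a
homomorphism with $\pi(u)=0.$ Suppose that, for some generators $x$ and $y$
occurring in $u$ (possibly $x=y$), the $\pi$-loop of $u$ crosses its highest
$x$-edge exactly once and its lowest $y$-edge exactly once. Then $u$ is
$SL_3$-rigid.
\end{theorem}

\begin{theorem}\label{B}
Let $u$ be a nontrivial cyclically reduced word and let
$\pi:F\to\Z^k\times\Z/d$ be a homomorphism with $\pi(u)=0.$ Assume that either
$d=1,$ or $d$ is admissible and $u\notin[F,F].$ If the $\pi$-loop of $u$ is
embedded then $u$ is $SL_3$-rigid.
\end{theorem}

An $SL_3$-rigid element is $SL_n$-rigid for every $n\geq3,$ because
$SL_3\subset SL_n.$

Both proofs deform a reducible representation. For Theorem \ref{A} it has blocks
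of sizes $2$ and $1.$ The small block singles out the extreme edges, and the
large block records the two arcs between them. For Theorem \ref{B} it has three
blocks of size $1.$

\section{Proof of Theorem \ref{A}}

Let $t,z$ be variables, let $\alpha$ be a row of two variables and let $\beta$
be a column of two variables. In block form, put
$$\Delta(g)=\begin{pmatrix}\sigma(g)&0\\0&t^{\pi(g)}\end{pmatrix},\qquad
N=\begin{pmatrix}0&z\beta\\0&0\end{pmatrix},\qquad
N'=\begin{pmatrix}0&0\\ \alpha&0\end{pmatrix}.$$
Define a three-dimensional representation $R$ of $F$ by
$$R(x)=(1+N)\Delta(x),\qquad R(y)=(1+N')\Delta(y)$$
if $x\ne y,$ and by $R(x)=(1+N)(1+N')\Delta(x)$ if $x=y.$ On the other
generators let $R=\Delta.$

Let $w=z_1\cdots z_L$ be cyclically reduced, with $\pi(w)=0.$ Since
$N^2=N'^2=0,$ the matrix $R(w)$ is the product
$\Delta(z_1)\cdots\Delta(z_L)$ with factors $1\pm N$ and $1\pm N'$ inserted
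between the letters. Write this product around a circle. Call the factors
$1\pm N$ {\it upper marks} and the factors $1\pm N'$ {\it lower marks}. An upper
mark precedes each letter $x$ and follows each letter $x^{-1},$ and lower marks
accompany $y^{\pm1}$ in the same way. Since $w$ is cyclically reduced,
\begin{equation}\label{gaps}
\text{no two marks of the same kind lie in the same gap between letters.}
\end{equation}

Each mark $p$ has a sign $\epsilon(p)=\pm1.$ It also has a height $\hgt(p),$ the
value of $\pi$ on the letters which precede it in $w.$ This is the height of the
edge crossed by the letter to which $p$ belongs. For distinct marks $p,q$ let
$w[p,q]$ be the reduced word read when going forwards around the circle from $p$
to $q.$ Since $\pi(w)=0,$ we have $\pi(w[p,q])=\hgt(q)-\hgt(p).$

For all $g\in F,$
$$N\Delta(g)N=N'\Delta(g)N'=0,\qquad
N'\Delta(g)N=z\,(\alpha\sigma(g)\beta)\,E_{33}.$$
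Expanding the product $R(w),$ we obtain
\begin{equation}\label{exp}
\tr R(w)=\tr\Delta(w)+\sum_{k\geq1}z^k\sum\ \prod_{i=1}^k
\epsilon(q_i)\epsilon(p_i)\,t^{\hgt(q_i)-\hgt(p_i)}\,
\alpha\sigma(w[q_i,p_i])\beta .
\end{equation}
The inner sum runs over the sets of $k$ lower marks $q_i$ and $k$ upper marks
$p_i$ which alternate around the circle, listed in the cyclic order
$q_1,p_1,\dots,q_k,p_k.$

Suppose that $w$ has marks of both kinds. Call the upper marks of greatest
height {\it top marks} and the lower marks of least height {\it bottom marks}.
Let $D(w)$ be the height of the top marks minus that of the bottom marks.
Ignoring all other marks, group the top and bottom marks into maximal runs of
one kind. In cyclic order these are $B_1,T_1,\dots,B_m,T_m,$ where the $B_i$
consist of bottom marks and the $T_i$ of top marks. Put $m(w)=m.$

\begin{lemma}\label{runs}
Regard $\tr R(w)$ as a polynomial in $z$ and $t^{\pm1},$ and let $k\geq1.$
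\begin{enumerate}
\item If $z^kt^e$ occurs in it then $e\geq-kD(w),$ and equality is possible only
for $k\leq m(w).$
\item The coefficient of $z^mt^{-mD(w)},$ $m=m(w),$ is nonzero and equals
$$\prod_{i=1}^m\alpha M_i\beta,\qquad
M_i=\sum_{q\in B_i,\ p\in T_i}\epsilon(q)\epsilon(p)\,\sigma(w[q,p]).$$
\end{enumerate}
\end{lemma}

\begin{proof}
In a term of (\ref{exp}) the exponent of $t$ is at least $-kD(w).$ Equality holds
exactly when only top and bottom marks are used. An alternating set of such
marks contains at most one mark from each run. This proves (1). For $k=m$ the
set contains exactly one mark from each run, and these can be chosen
independently. This gives the formula in (2).

It remains to see that $M_i\neq0.$ Let $q_0$ be the first mark of $B_i$ and let
$p_0$ be the last mark of $T_i.$ By (\ref{gaps}), every other word $w[q,p]$ in
the sum is a proper subword of $w[q_0,p_0].$ By Proposition \ref{sig}(1), the
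sum has a unique term of greatest degree in $\tau.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $v$ be cyclically reduced and $SL_3$-equivalent to $u.$ By Lemma \ref{GL},
$\pi(v)=0$ and $\tr R(u)=\tr R(v).$

By hypothesis $u$ has one top mark $p_u$ and one bottom mark $q_u.$ In
particular $m(u)=1.$ Put
$$s=u[q_u,p_u],\qquad s'=u[p_u,q_u],\qquad
\epsilon=\epsilon(p_u)\epsilon(q_u).$$
Then $ss'$ is a cyclic permutation of $u.$

By Lemma \ref{runs}(2) the monomial $zt^{-D(u)}$ occurs in the common trace.
Hence $v$ has marks of both kinds, and $D(v)\geq D(u)$ by Lemma \ref{runs}(1).
The monomial $z^{m(v)}t^{-m(v)D(v)}$ occurs as well. Lemma \ref{runs}(1), applied
to $u,$ now gives
$$D(v)=D(u),\qquad m(v)=1.$$

Thus $v$ has one run $B$ of bottom marks and one run $T$ of top marks. Choose a
point $o$ on its circle after $B$ and before $T,$ not inside a letter. Let $v_o$
be the cyclic permutation of $v$ which starts at $o,$ and put
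$$P=\sum_{q\in B}\epsilon(q)\,\sigma(v[q,o]),\qquad
Q=\sum_{p\in T}\epsilon(p)\,\sigma(v[o,p]).$$
Comparing the coefficients of $zt^{-D(u)}$ gives
\begin{equation}\label{first}
\epsilon\,\sigma(s)=PQ.
\end{equation}
Hence $\det P\det Q=1.$ As $P$ and $Q$ have polynomial entries,
$P\in GL_2(\C[\tau]).$

Next exchange $N$ and $N'$ in the definition of $R,$ keeping the names of the
marks. The coefficient of $z$ in the trace of $w$ becomes
$$\sum_{p\text{ upper},\ q\text{ lower}}\epsilon(p)\epsilon(q)\,
t^{\hgt(p)-\hgt(q)}\,\alpha\sigma(w[p,q])\beta.$$
Comparing the coefficients of $zt^{D(u)}$ for $u$ and $v$ gives
$$\epsilon\,\sigma(s')=\sum_{p\in T,\ q\in B}\epsilon(p)\epsilon(q)\,
\sigma(v[p,q]).$$
Here $v[p,q]=v[o,p]^{-1}\,v_o\,v[q,o]^{-1}.$ The adjugate $M\mapsto M^*$ is
additive on $2\times2$ matrices and is the inverse on $SL_2.$ Therefore
\begin{equation}\label{second}
\epsilon\,\sigma(s')=Q^*\sigma(v_o)P^*.
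\end{equation}
Multiplying (\ref{first}) by (\ref{second}), we get
$$\sigma(ss')=(\det Q)\,P\sigma(v_o)P^*=P\sigma(v_o)P^{-1}.$$
By Proposition \ref{sig}(2), $ss'$ and $v_o$ are conjugate in $F.$ So are $u$ and
$v.$
\end{proof}

\section{Proof of Theorem \ref{B}}

Let $A=\Z^k\times\Z/d$ and fix an integer $n_x$ for each generator $x.$ For a
cyclically reduced word $w$ with $\pi(w)=0$ let $c_w(a,x)$ be the number of
forward crossings of the edge $(a,x)$ by its loop, minus the number of backward
crossings. Define an element of the group ring of $A$ by
$$f_w=\sum_{a,x}n_x\,c_w(a,x)\,[a]\in\Z[A].$$
It is the image of a linear combination of the Fox derivatives \cite{Fo} of $w.$
We extend each homomorphism $\chi:A\to\C^*$ linearly to $\Z[A].$

\begin{lemma}\label{triple}
If $u,v\in\ker\pi$ are cyclically reduced and $SL_3$-equivalent then
\begin{equation}\label{bisp}
\chi_1(f_u)\chi_2(f_u)\chi_3(f_u)=\chi_1(f_v)\chi_2(f_v)\chi_3(f_v)
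\quad\text{whenever }\chi_1\chi_2\chi_3=1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta=\diag(\chi_1\chi_2,\chi_2,1)\circ\pi.$ For small $\delta\in\C$ define
a representation by
$$R(x)=\bigl(1+\delta n_x(E_{12}+E_{23}+E_{31})\bigr)\Delta(x).$$
Conjugation by $\Delta(g)$ multiplies $E_{12},E_{23},E_{31}$ by the values of
$\chi_1,\chi_2,\chi_3$ on $\pi(g).$ Since $\Delta(w)=1$ for $w\in\ker\pi,$
$$R(w)=1+\delta\bigl(\chi_1(f_w)E_{12}+\chi_2(f_w)E_{23}+\chi_3(f_w)E_{31}\bigr)
+O(\delta^2).$$
Hence $\det(R(w)-1)=\delta^3\chi_1(f_w)\chi_2(f_w)\chi_3(f_w)+O(\delta^4).$ By
Lemma \ref{GL} this determinant is the same for $u$ and $v.$
\end{proof}

For finite cyclic groups the next lemma belongs to the known theory of triple
correlations, \cite{GM, JK}. We include a proof of the form which we need.

\begin{lemma}\label{deck}
Let $d$ be admissible. Suppose that $f,g\in\Z[A]$ satisfy (\ref{bisp}) in place
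of $f_u,f_v,$ and that the image of $f$ in $\Z[\Z^k]$ is nonzero. Then $g=[a]f$
for some $a\in A.$
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $d$-th root of unity. The characters of $A$ are
$(m,i)\mapsto s^m\zeta^{ij},$ for $s\in(\C^*)^k$ and $j\in\Z/d.$ Their values on
$f$ and $g$ are Laurent polynomials $f_j(s)$ and $g_j(s)$ with coefficients in
$\Q(\zeta^j).$ The hypothesis says that $f_0\ne0$ and
\begin{equation}\label{ijl}
f_i(s)f_j(t)f_l(s^{-1}t^{-1})=g_i(s)g_j(t)g_l(s^{-1}t^{-1})
\quad\text{for } i+j+l=0.
\end{equation}

The rational function $\phi=g_0/f_0$ satisfies
$\phi(s)\phi(t)\phi(s^{-1}t^{-1})=1.$ Suppose that it had a zero or a pole along
an irreducible hypersurface $Y$ of the torus. Along $Y\times(\C^*)^k$ the first
factor would then have nonzero order and the other two would have order zero.
This is impossible, so $\phi=c\,s^m.$ Here $c$ is rational and $c^3=1,$ whence
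$c=1.$ After translating $f$ we may assume that $f_0=g_0.$

Taking $l=0$ in (\ref{ijl}) now gives $f_j(s)f_{-j}(t)=g_j(s)g_{-j}(t).$ The
coefficients of $f_{-j}$ are the complex conjugates of those of $f_j,$ and
likewise for $g.$ Hence $f_j$ and $g_j$ vanish for the same $j.$ On the set
$\Sigma=\{j:f_j\neq0\}$ we obtain $g_j=c_jf_j,$ with constants
$c_j\in\Q(\zeta^j)$ such that
$$c_0=1,\qquad c_jc_{-j}=1,\qquad
c_ic_j=c_{i+j}\quad\text{if } i,j,i+j\in\Sigma.$$
If $b$ is a unit modulo $d$ then $b\Sigma=\Sigma,$ and the automorphism
$\zeta\mapsto\zeta^b$ sends $c_j$ to $c_{bj}.$ It suffices to find an integer
$e$ with $c_j=\zeta^{ej}$ for all $j\in\Sigma,$ since then $g=[(0,e)]f.$

For $d=1$ there is nothing to prove, and for $d=2$ we use $c_1^2=1.$ Let $d$ be
odd. For $j\in\Sigma$ we have $2j\in\Sigma$ and $c_{2j}=c_j^2.$ Some positive
power of $2$ is $1$ modulo $d,$ so $c_j$ is a root of unity of odd order. Since
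it lies in $\Q(\zeta^j),$ it is a power of $\zeta^j.$ By the Galois symmetry,
for each order $n$ occurring in $\Sigma$ there is an $e_n$ with
$c_j=\zeta^{e_nj}$ for all $j$ of order $n.$

Suppose that $\Sigma$ contains a generator of the subgroup which it generates,
and let $n$ be its order. This is always the case if $d$ is a prime power. Since
$n$ is odd, the Chinese remainder theorem shows that every element of this
subgroup is a sum of two generators. Hence $e=e_n$ works. In the remaining case
$d=pq,$ and the nonzero elements of $\Sigma$ are those of orders $p$ and $q.$
Choose $e\equiv e_p\pmod p$ and $e\equiv e_q\pmod q.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $v$ be cyclically reduced and $SL_3$-equivalent to $u.$ Then $\pi(v)=0$ by
Lemma \ref{GL}. Applying the equivalence to $\sigma\oplus1$ and using
Proposition \ref{sig}(1), we also get $\|u\|=\|v\|.$

Choose $n_{x_i}=C^i,$ where the integer $C$ exceeds twice the length of each of
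$u,v.$ Then the numbers $c_u(a,x)$ and $c_v(a,x)$ can be read off as signed
digits of the coefficients of $f_u$ and $f_v.$

The loop of $u$ is embedded and has no backtracking, so it crosses each of its
edges once. In particular $f_u\ne0.$ Its image in $\Z[\Z^k]$ is also nonzero.
This is clear for $d=1.$ If $u\notin[F,F],$ the sum of the coefficients of $f_u$
is $\sum_iC^ih_i\neq0,$ where $h_i$ is the exponent sum of $x_i$ in $u.$

By Lemmas \ref{triple} and \ref{deck}, $f_v=[a]f_u$ for some $a\in A.$ Let
$\gamma$ be the loop of $u$ translated by $a.$ The loop of $v$ has the same
signed crossing numbers as $\gamma.$ It therefore crosses every edge of $\gamma$
at least once in the direction of $\gamma.$ These crossings already have total
weight $\|u\|=\|v\|,$ so there are no others. A closed path which crosses each
edge of an embedded oriented cycle once, in the given direction, runs once
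around that cycle. Hence $v$ is a cyclic permutation of $u.$
\end{proof}

\section{Words determined by their characters}

A word is {\it positive} if it contains no inverse letters. Its {\it letter
counts} are the numbers of occurrences of $x_1,\dots,x_r.$

\begin{corollary}\label{pos}
A nontrivial positive word is $SL_3$-rigid if the greatest common divisor of its
letter counts is admissible. In particular, this holds if the counts are coprime,
and it holds for every positive word of admissible length.
\end{corollary}

\begin{proof}
Let $h\in\Z^r$ be the vector of letter counts, $d$ their greatest common divisor
and $L$ their sum. Take for $\pi$ the map to
$\Z^r/\Z h\cong\Z^{r-1}\times\Z/d.$ The sum of coordinates modulo $L$ is defined
on this group and takes distinct values on the $L$ vertices of the loop. So
Theorem \ref{B} applies. For the last claim, $d$ divides $L,$ and divisors of
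admissible numbers are admissible.
\end{proof}

Consider, for example, $x^2y^2xy,$ whose trace is the last of the nine generators
of the $SL_3$-character ring of $\langle x,y\rangle$ listed in \cite{Si}. Like
every word in two letters, it is $SL_2$-equivalent to its reverse, and here the
two are not conjugate. Its letter counts have greatest common divisor $3,$ so no
other conjugacy class has the same $SL_3$-characters.

\begin{corollary}
If the group $\langle x,y\mid u\rangle$ has a homomorphism onto $\Z$ with
finitely generated kernel then $u$ is $SL_3$-rigid.
\end{corollary}

\begin{proof}
The word $u$ is nontrivial, and we may take it to be cyclically reduced. Let
$\pi:F\to\Z$ be the induced homomorphism. Brown's criterion
\cite[Section 4]{Br} (see also \cite{DT}) gives two cases. If $\pi$ vanishes on
one generator, the loop of $u$ crosses the highest and the lowest edge with that
label exactly once. Otherwise the loop visits its highest and its lowest vertex
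exactly once. Then, since $u$ is cyclically reduced, one of the two edges of the
loop at each of these vertices is an $x$-edge. So the highest and the lowest
$x$-edge are each crossed once. In both cases Theorem \ref{A} applies.
\end{proof}

By \cite{DT}, the proportion of long relators which satisfy this hypothesis is
bounded away from $0,$ and also from $1.$

At the price of doubling the dimension, the positivity assumption in Corollary
\ref{pos} can be dropped.

\begin{corollary}
Let $u$ be a nontrivial cyclically reduced word. Count the occurrences of the
$2r$ letters $x_i$ and $x_i^{-1}$ separately. If the greatest common divisor of
these counts is admissible then $u$ is $SL_6$-rigid.
\end{corollary}

\begin{proof}
Choose $2r$ distinct lines $\ell_z\subset\C^2,$ one for each letter $z.$ Let
$\Pi_z$ be the projection onto $\ell_z$ along $\ell_{z^{-1}}.$ For arbitrary
$M_z\in GL_3(\C)$ the formula
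$$R(z)=\tau\,\Pi_z\otimes M_z+\tau^{-1}\,\Pi_{z^{-1}}\otimes (M_{z^{-1}})^{-1}$$
satisfies $R(z)R(z^{-1})=1$ and so defines a six-dimensional representation. If
$w=z_1\cdots z_L$ is cyclically reduced and nontrivial, the coefficient of
$\tau^L$ in $\tr R(w)$ is
$$\kappa_w\tr(M_{z_1}\cdots M_{z_L}),\qquad
\kappa_w=\tr(\Pi_{z_1}\cdots\Pi_{z_L})\neq0.$$

Let $v$ be cyclically reduced and $SL_6$-equivalent to $u.$ By Lemma \ref{GL},
$\tr R(u)=\tr R(v).$ Taking all $M_z=1$ shows that $u$ and $v$ have equal length
and that $\kappa_u=\kappa_v.$ Thus $u$ and $v,$ regarded as positive words in
$2r$ independent letters, are $SL_3$-equivalent. By Corollary \ref{pos} they
differ by a cyclic permutation.
\end{proof}

The group $F$ is countable and $SL_3(\C)^r$ is irreducible. Hence any
representation outside a countable union of proper subvarieties distinguishes,
by its trace alone, every $SL_3$-rigid element from all elements not conjugate to
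it. This standard argument is used in \cite{LLM}.

We end with the cases which remain. Both theorems need an edge which is crossed
exactly once in an abelian cover. For an element of $[[F,F],[F,F]]$ all signed
crossing numbers vanish, so neither theorem applies. Among positive words, we do
not decide those whose letter counts have an inadmissible greatest common divisor
and which satisfy neither theorem for any other choice of $\pi.$ In a
non-conjugate $SL_3$-equivalent pair, if one exists, both words must fail the
hypotheses of Theorems \ref{A} and \ref{B} in every basis of $F.$

\end{document}
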